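\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pv}{\mathrm{p.v.}}

\begin{document}

\title[Topological Euler-alignment system with short-range communication]
{Global regularity, blow-up and exponential flocking for the 1D topological
Euler-alignment system with short-range communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional Euler-alignment system with the short-range topological
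kernels of Shvydkoy and Tadmor, of order $0<\alpha<2$ and topological weight
$0\le\tau\le1+\alpha$. We first write the nonlocal dissipation in Lagrangian mass
coordinates, where the system has no drift. We use this form to show that all smooth
non-vacuum data generate global smooth solutions if and only if $\tau\le\alpha$.
For the original model $\tau=1$ this settles the range $\alpha<1$, in which the density
can blow up in finite time. Moreover, we prove that the density of every smooth solution
has a positive lower bound independent of time. The known alignment rate
$(\log t)^{-1/2}$ is thereby replaced by an exponential one, and solutions with bounded
density converge to a travelling wave in every $C^k$. We also obtain the lower bound and
the exponential alignment for unidirectional flows with short-range metric kernels in any
dimension.
\end{abstract}
\maketitle

\section{Introduction}

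This paper is about the Euler-alignment system with topological communication on the
torus $\TT=\RR/\ZZ$,
\begin{equation}\label{eq:EA}
\left\{\begin{array}{l}
\partial_t\rho+\partial_x(\rho u)=0,\\[2pt]
\displaystyle\partial_tu+u\,\partial_xu
=\pv\int_\RR\phi_\rho(x,y)\big(u(y)-u(x)\big)\rho(y)\dd y,\\[6pt]
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
Here $\rho>0$ is the density of a flock and $u$ is its velocity, both extended
periodically to $\RR$. The communication kernel is
\begin{equation}\label{eq:kernel}
\phi_\rho(x,y)=\frac{\psi(|x-y|)}{d_\rho(x,y)^\tau},\qquad
\psi(r)=\frac{h(r)}{r^{1+\alpha-\tau}},\qquad
d_\rho(x,y)=\Big|\int_x^y\rho(t,z)\dd z\Big|.
\end{equation}
We assume throughout that
\begin{equation}\label{eq:H}
\begin{gathered}
0<\alpha<2,\qquad 0\le\tau\le1+\alpha,\\
0\le h\in C^\infty([0,\infty)),\qquad h(0)>0,\qquad h=0\ \text{ on }[\tfrac12,\infty).
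\end{gathered}
\end{equation}
The support of $h$ may be arbitrarily small. The right-hand side of the velocity equation
is a dissipation of order $\alpha$. The exponent $\tau$ measures how much the
communication of two agents depends on the mass between them, as field studies of bird
flocks suggest it does \cite{Bal}. We normalize $\int_\TT\rho_0\dd x=1$, which only
multiplies $h$ by a constant, and write $\bar u=\int_\TT\rho_0u_0\dd x$.

When $\tau=0$, system \eqref{eq:EA} is the hydrodynamic form of the Cucker--Smale model
\cite{CS} with a strongly singular metric kernel. For the kernel of the fractional
Laplacian, Do, Kiselev, Ryzhik and Tan \cite{DKRT} and Shvydkoy and Tadmor
\cite{ST1,ST2,ST3} proved global regularity for all smooth non-vacuum data and all
$0<\alpha<2$. These solutions converge exponentially fast to travelling waves
\cite{ST2,ST3}. For integrable kernels, regularity is instead governed by a critical
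threshold \cite{CCTT,Tan}. All these works use the quantity
\begin{equation}\label{eq:e}
e=\partial_xu+\pv\int_\RR\phi_\rho(x,y)\big(\rho(y)-\rho(x)\big)\dd y
\end{equation}
or a variant of it, and the fact that $e/\rho$ is transported. The theory extends to
unidirectional flows in higher dimensions; see Lear and Shvydkoy \cite{LS1,LS2} and, for
$\alpha<1$, the recent work of Tan and Xue \cite{TX}.

The exponential flocking just mentioned uses a kernel that is positive on the whole
torus. With a short-range kernel, information has to cross regions of low density, and
the standard estimate gives only $\rho\ge c/(1+t)$. Dietert and Shvydkoy \cite{DS}
obtained algebraic rates of alignment on the circle. Morales, Peszek and Tadmor
\cite{MPT} proved flocking when the interaction is strong enough. Leslie and Shvydkoy
\cite{LeS} estimated the distance of the flock from the uniform distribution in terms of
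$e_0$.

When $\tau=1$, system \eqref{eq:EA} is the topological model that Shvydkoy and Tadmor
\cite{ST} introduced to obtain flocking from short-range communication. They showed that
global smooth solutions with $\rho\ge c/(1+t)$ align at the rate $(\log t)^{-1/2}$ in
$L^\infty$. In one dimension they verified this lower bound and proved global regularity
for $1\le\alpha<2$. Local well-posedness in all dimensions is due to Reynolds and
Shvydkoy \cite{RS}. Lear, Reynolds and Shvydkoy \cite{LRS} constructed global parallel
shear flocks and nearly aligned flocks. More recently, Leslie and Peszek \cite{LP}
treated regular topological kernels, and also purely topological ones, for which the
velocity equation decouples in mass coordinates.

To our knowledge, two basic questions on \eqref{eq:EA} have remained open for large data.
Are solutions of the topological model globally regular when $\alpha<1$, where the drift
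has higher order than the dissipation? Does short-range communication keep the density
away from zero for all time, and so force exponential flocking? We answer both.

By a smooth solution we mean a $C^\infty$ solution with $\rho>0$. Our first result
concerns regularity.

\begin{theorem}\label{thm:reg}
Assume \eqref{eq:H}, and let $\rho_0,u_0\in C^\infty(\TT)$ with $\rho_0>0$ and
$\int_\TT\rho_0\dd x=1$. Then \eqref{eq:EA} has a unique maximal smooth solution on
$[0,T^*)\times\TT$, and the following statements hold.
\begin{enumerate}
\item If $\tau\le\alpha$, or if $\tau>\alpha$ and
\begin{equation}\label{eq:sub}
\min_\TT\frac{e_0}{\rho_0}>-2^{1+\tau}\int_0^\infty\psi(r)\dd r,
\end{equation}
then $T^*=\infty$ and $\rho$ is bounded on $[0,\infty)\times\TT$.
\item Let $\tau>\alpha$, and set $V=\int_\TT\rho_0|u_0-\bar u|^2\dd x$ and
$C_*=\frac{\|h\|_{L^\infty}}{(\tau-\alpha)(2-\alpha)}$. If
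\begin{equation}\label{eq:super}
V_*:=V-2C_*\|u_0'/\rho_0\|_{L^\infty}>0,
\end{equation}
then $T^*\le\sqrt V/(2V_*)<\infty$.
\item If $T^*<\infty$, then for all $t<T^*$,
\begin{equation}\label{eq:rate}
\|\rho(t)\|_{L^\infty}\ge\frac1{\|e_0/\rho_0\|_{L^\infty}(T^*-t)}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
If $u_0$ is not constant, then $(\rho_0,Au_0)$ satisfies \eqref{eq:super} for all large
$A$. For example, $\rho_0=1$ and $u_0=A\sin2\pi x$ lead to blow-up when $A>8\pi C_*$.
Hence all data give global solutions if and only if $\tau\le\alpha$. In particular, for
$\tau=1$ the range $\alpha\ge1$ of \cite{ST} cannot be enlarged. For $\tau>\alpha$ we do
not classify the data that satisfy neither \eqref{eq:sub} nor \eqref{eq:super}.
\end{remark}

The second result describes the long-time behavior. It needs no smallness of the data and
no lower bound on the range or the strength of the communication.

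\begin{theorem}\label{thm:flock}
Let $(\rho,u)$ be any solution given by Theorem \ref{thm:reg}. There are positive
constants $\rho_*,c,C$, depending only on $h,\alpha,\tau$ and the data, such that
\begin{equation}\label{eq:align}
\min_\TT\rho(t)\ge\rho_*,\qquad \|u(t)-\bar u\|_{L^\infty}\le Ce^{-ct}
\qquad\text{for all }0\le t<T^*.
\end{equation}
Suppose in addition that $\rho$ is bounded on $[0,T^*)\times\TT$, as it is in case
{\rm(1)} of Theorem \ref{thm:reg}. Then $T^*=\infty$, and there is a positive function
$\rho_\infty\in C^\infty(\TT)$ such that, for every $k\ge0$,
\begin{equation}\label{eq:flock}
\|u(t)-\bar u\|_{C^k}+\|\rho(t,\cdot+\bar ut)-\rho_\infty\|_{C^k}\le C_ke^{-ct/2}.
\end{equation}
\end{theorem}

As far as we know, Theorem \ref{thm:flock} is new also for short-range metric kernels.
In that case its first part extends to unidirectional flows on $\TT^n$, whose velocity is
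$u\mathbf e_1$ with a scalar function $u(t,x)$. They solve
\begin{equation}\label{eq:uni}
\partial_t\rho+\partial_1(\rho u)=0,\qquad
\partial_tu+u\,\partial_1u=\pv\int_{\RR^n}\phi(y)\big(u(x+y)-u(x)\big)\rho(x+y)\dd y.
\end{equation}

\begin{proposition}\label{prop:uni}
Let $n\ge1$. Let $\phi\ge0$ be radial, bounded below by a positive constant near the
origin, and such that $\int_{\RR^n}\min\{1,|y|^2\}\phi(y)\dd y<\infty$. Then every smooth
solution of \eqref{eq:uni} on $[0,T)\times\TT^n$ with unit mass satisfies
\eqref{eq:align} on $\TT^n$ for $0\le t<T$. The constants depend only on $n$, $\phi$ and
the data.
\end{proposition}

This proposition covers bounded, weakly singular and strongly singular kernels. It
applies, for instance, to the global solutions of \cite{CCTT,LS1} with a smooth
short-range kernel and positive periodic density.

We now outline the proofs. The starting idea is taken from Li, Miao and Xue \cite{LMX},
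who adapted the Lagrangian method of Danchin and Mucha \cite{DM} to the inhomogeneous
Navier--Stokes equations with fractional dissipation. They keep the dissipation as a
singular integral whose kernel is evaluated along the flow. They then estimate this
twisted operator, and compare it along two flows, by finite differences. In \cite{LMX}
this is done for a short time, near the identity map, in order to prove uniqueness. We do
it for all time and far from the identity.

We label the particles by mass, as in \cite{LT,LP}. The topological distance then becomes
the fixed distance between labels. The equation for the flow $X$ can be integrated once
in time; this is the Lagrangian form of the law for $e$, and the analogue of the
first-order reduction in \cite{HKPZ}. The specific volume $\eta=\partial_mX$ solves
\[
\partial_t\eta=q+\LL_\eta\eta,
\]
where $q$ does not depend on time and $\LL_\eta$ is a symmetric operator of order
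$\alpha$. There is no drift, so the value $\alpha=1$ plays no role. Once $\eta$ is
bounded above and below, the De Giorgi theory makes it H\"older continuous, as in the
scheme of Caffarelli, Chan and Vasseur \cite{CCV}. A finite-difference energy estimate
then controls all derivatives.

The main new step is the upper bound of $\eta$, uniformly in time. We compare the twisted
kernel along $X$ with the kernel along its translate $X(\cdot+\delta)$. This gives a
maximum principle for the largest length occupied by a mass $\delta$. Each time $\delta$
is multiplied by a fixed small factor, the bound on that length drops by a fixed amount.
After finitely many steps, every interval of the size of the communication range carries
a definite mass. The blow-up comes from the fact that, for $\tau>\alpha$, alignment can
deliver only a bounded impulse to the particles.

Section \ref{sec:pre} collects auxiliary results. Section \ref{sec:lag} contains the
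Lagrangian formulation and the energy estimate for the twisted operator. The a priori
estimates are derived in Section \ref{sec:apr}. Theorem \ref{thm:reg} is proved in
Section \ref{sec:reg}, and Theorem \ref{thm:flock} and Proposition \ref{prop:uni} in
Section \ref{sec:flock}.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|_p$ for the $L^p$ norm on the torus and $D_sf(m)=f(m+s)-f(m)$.
Constants may depend on $h,\alpha,\tau$ without mention. By \eqref{eq:H} we can fix
$r\in(0,\frac18]$ such that
\begin{equation}\label{eq:lambda}
h\ge\lambda:=\tfrac12h(0)\ \text{ on }[0,3r],\qquad\text{and hence}\qquad
\psi\ge\lambda\ \text{ on }(0,3r].
\end{equation}
We also set $\Psi(z)=\int_z^\infty\psi$ for $z>0$. This function is nonincreasing and
vanishes on $[\frac12,\infty)$. Its limit $\Psi(0+)$ is finite if and only if
$\tau>\alpha$.

\subsection{Functional spaces and related estimates}
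Let $(\Delta_j)_{j\ge-1}$ be the Littlewood--Paley blocks on $\TT$ (see \cite{BCD}), and
let $\|f\|_{B^\sigma_{p,1}}=\sum_j2^{j\sigma}\|\Delta_jf\|_p$. We need two standard facts
about finite differences.

\begin{lemma}\label{lem:fd}
Let $l\ge0$ be an integer and $1\le p\le\infty$. Then
\begin{equation}\label{eq:fd1}
\|\partial^lf\|_p\le C\|f\|_{B^l_{p,1}},\qquad
\Big(\int_{-1}^1\frac{\|D_s\partial^lf\|_p^2}{|s|^{1+\alpha}}\dd s\Big)^{1/2}
\le C\|f\|_{B^{l+\alpha/2}_{p,1}}.
\end{equation}
For $0<s_0\le1$ one has, with $C=C(l,s_0)$,
\begin{equation}\label{eq:fd2}
C^{-1}\|f\|_{H^{l+\alpha/2}}^2\le\|f\|_2^2
+\int_{-s_0}^{s_0}\frac{\|D_s\partial^lf\|_2^2}{|s|^{1+\alpha}}\dd s
\le C\|f\|_{H^{l+\alpha/2}}^2.
\end{equation}
\end{lemma}

\begin{proof}
Bernstein's inequality gives $\|\partial^l\Delta_jf\|_p\le C2^{jl}\|\Delta_jf\|_p$ and
\[
\|D_s\partial^l\Delta_jf\|_p\le C\min\{1,2^j|s|\}\,2^{jl}\|\Delta_jf\|_p.
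\]
Summing over $j$ with Minkowski's inequality proves \eqref{eq:fd1}. For integers
$\xi\ne0$, the integral $\int_{-s_0}^{s_0}|e^{2\pi i\xi s}-1|^2|s|^{-1-\alpha}\dd s$ is
comparable to $|\xi|^\alpha$. Thus \eqref{eq:fd2} follows from Plancherel's identity.
\end{proof}

The next lemma turns H\"older continuity into a gain of derivatives.

\begin{lemma}\label{lem:int}
Let $S\ge1$, $0<\gamma<1$ and $S'=S-\frac{\gamma\alpha}{2S}$. If
$0<\sigma\le S-\frac\alpha2$ and $\vartheta=\sigma/S$, then
\[
\|f\|_{B^\sigma_{2/\vartheta,1}}\le C\|f\|_{C^\gamma}^{1-\vartheta}\|f\|_{H^{S'}}^\vartheta.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality,
\[
2^{j\sigma}\|\Delta_jf\|_{2/\vartheta}
\le2^{j\sigma}\|\Delta_jf\|_\infty^{1-\vartheta}\|\Delta_jf\|_2^\vartheta
\le C2^{j[(S-S')\vartheta-\gamma(1-\vartheta)]}
\|f\|_{C^\gamma}^{1-\vartheta}\|f\|_{H^{S'}}^\vartheta.
\]
Since $\vartheta<1$ and $1-\vartheta\ge\frac\alpha{2S}$, the bracket is negative, and we
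can sum over $j$.
\end{proof}

\subsection{Auxiliary lemmas}
We use the H\"older estimate for nonlocal parabolic equations with measurable symmetric
kernels. For $g=0$ see \cite{CCV,FK}. With a bounded source it is contained in
\cite[Theorem 1.5]{IS}, applied after rescaling to functions of the time and velocity
variables only.

\begin{lemma}\label{lem:DG}
Let $0<\alpha<2$, $\Lambda\ge1$ and $s_0,t_0>0$. Let $K(t,m,m')=K(t,m',m)$ be measurable,
with
\[
\Lambda^{-1}1_{\{|m-m'|\le s_0\}}\le|m-m'|^{1+\alpha}K(t,m,m')\le\Lambda.
\]
Let $f$ be a smooth function, $1$-periodic in $m$, that is a weak solution of
\[
\partial_tf=\pv\int_\RR K(t,m,m')\big(f(m')-f(m)\big)\dd m'+g
\qquad\text{on }[t_1-t_0,t_1]\times\RR.
\]
Then $\|f(t_1)\|_{C^\gamma}\le C(\sup|f|+\sup|g|)$, where $\gamma\in(0,1)$ and $C$ depend
only on $\alpha,\Lambda,s_0,t_0$.
\end{lemma}

Maximum principles will be applied in the following form.

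\begin{lemma}\label{lem:max}
Let $\mathcal K$ be a compact metric space, and let $f$ and $\partial_tf$ be continuous on
$[0,T)\times\mathcal K$. Then $\bar f(t)=\max_{\mathcal K}f(t,\cdot)$ is locally
Lipschitz. For almost every $t$, we have $\bar f'(t)=\partial_tf(t,y)$ at every maximum
point $y$. In particular, if $\partial_tf\le0$ at the maximum points whenever
$\bar f(t)\ge\ell$, then $\bar f(t)\le\max\{\bar f(0),\ell\}$ for all $t$.
\end{lemma}

\begin{proof}
The Lipschitz property is clear. If $\bar f$ is differentiable at $t>0$ and $y$ is a
maximum point, then $\bar f-f(\cdot,y)$ is nonnegative and vanishes at $t$. So its
derivative vanishes there. The last claim follows by integration.
\end{proof}

\section{The Lagrangian formulation and the estimate for the twisted operator}
\label{sec:lag}

We call $X\in C^\infty(\RR)$ \emph{admissible} if $X(m+1)=X(m)+1$ and $\eta:=X'>0$. For
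such a map we set
\[
\eta_s(m)=\int_0^1\eta(m+\theta s)\dd\theta,\qquad
A(s,p)=h(|s|p)\,p^{\tau-1-\alpha},\qquad a(m,s)=A\big(s,\eta_s(m)\big).
\]
Then $D_sX=s\eta_s$ and $a(m+s,-s)=a(m,s)$. Also $a(m,s)=0$ for $|s|\ge1$, since then
$|D_sX|\ge1$. For periodic $f$ we define
\begin{align}
\LL_\eta f&=\pv\int_\RR\frac{\psi(|D_sX|)}{|s|^\tau}D_sf\dd s
=\pv\int_{-1}^1\frac{a(\cdot,s)}{|s|^{1+\alpha}}D_sf\dd s,\label{eq:L}\\
\NN_\eta&=\int_0^1\frac{\Psi(-D_{-s}X)-\Psi(D_sX)}{s^\tau}\dd s
=\int_0^1\Big(\int_{\eta_{-s}}^{\eta_s}A(s,p)\dd p\Big)\frac{\mathrm ds}{s^\alpha}.
\label{eq:N}
\end{align}
Both expressions depend on $X$ only through $\eta$.

\begin{lemma}\label{lem:basic}
Let $X$ be admissible and $f,g\in C^\infty(\TT)$.
\begin{enumerate}
\item We have $\|\NN_\eta\|_{C^k}\le C$ and
$\|\LL_\eta f\|_{C^k}\le C\|f\|_{C^{k+2}}$, where $C$ depends only on $k$,
$\|\eta\|_{C^{k+1}}$ and $\min\eta$. If $\eta$ and $f$ depend smoothly on parameters, so
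do $\NN_\eta$ and $\LL_\eta f$.
\item We have
\begin{equation}\label{eq:form}
\int_\TT g\,\LL_\eta f\dd m
=-\frac12\int_{-1}^1\int_\TT a\,\frac{D_sf\,D_sg}{|s|^{1+\alpha}}\dd m\dd s.
\end{equation}
\item If $X^\varepsilon$ is a smooth family of admissible maps, then
$\partial_\varepsilon\NN_{\eta^\varepsilon}
=\LL_{\eta^\varepsilon}\partial_\varepsilon X^\varepsilon$. In particular,
$\partial_m\NN_\eta=\LL_\eta\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $A$ is even in $s$. All its derivatives in $p$ are bounded for $|s|\le1$ and
$p$ in a compact subset of $(0,\infty)$. Moreover
$\|\eta_s-\eta_{-s}\|_{C^k}\le|s|\,\|\eta\|_{C^{k+1}}$. Hence the inner integral in
\eqref{eq:N} is $O(s)$ in $C^k$, and
\[
a(\cdot,s)D_sf+a(\cdot,-s)D_{-s}f
=a(\cdot,s)(D_sf+D_{-s}f)+\big(a(\cdot,-s)-a(\cdot,s)\big)D_{-s}f
\]
is $O(s^2)$ in $C^k$. The same holds for derivatives with respect to parameters. Since
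$s^{1-\alpha}$ is integrable on $(0,1)$, this proves (1) and allows differentiation under
the integral sign.

For (2), restrict the integral to $|s|>\varepsilon$, change variables by
$(m,s)\mapsto(m+s,-s)$, and let $\varepsilon\to0$. For (3), differentiate the first
expression in \eqref{eq:N} and use $\Psi'=-\psi$. The choice
$X^\varepsilon=X(\cdot+\varepsilon)$ gives the last identity.
\end{proof}

Let $X_0$ be the inverse of $x\mapsto\int_0^x\rho_0$. It is admissible. We put
\begin{equation}\label{eq:omega}
\eta^0=X_0'=\frac1{\rho_0\circ X_0},\qquad v_0=u_0\circ X_0,\qquad
\omega=v_0-\NN_{\eta^0},\qquad q=\omega'.
\end{equation}

\begin{proposition}\label{prop:lag}
Smooth solutions of \eqref{eq:EA} on $[0,T)$ correspond bijectively to smooth families of
admissible maps solving
\begin{equation}\label{eq:X}
\partial_tX=\omega+\NN_\eta,\qquad X(0)=X_0,
\end{equation}
through $\rho(t,X)=1/\eta$ and $u(t,X)=\partial_tX$. These in turn correspond bijectively
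to smooth positive periodic solutions with mean one of
\begin{equation}\label{eq:eta}
\partial_t\eta=q+\LL_\eta\eta,\qquad\eta(0)=\eta^0.
\end{equation}
Moreover, $q=(e_0/\rho_0)\circ X_0$.
\end{proposition}

\begin{proof}
Let $(\rho,u)$ be a smooth solution. Define $X$ by $\partial_tX=u(t,X)$ and $X(0)=X_0$,
and set $v=\partial_tX$. The continuity equation is equivalent to
\[
\int_{X(t,m)}^{X(t,m+s)}\rho(t,z)\dd z=s\qquad\text{for all }m,s.
\]
Thus $\rho(t,X)\eta=1$ and $d_\rho(X(m),X(m+s))=|s|$.

In the alignment term, substitute $x=X(m)$ and $y=X(m+s)$, so that
$\rho(y)\dd y=\mathrm ds$. The excluded interval $|y-x|<\varepsilon$ becomes
$-\varepsilon_-<s<\varepsilon_+$ with
$\varepsilon_\pm=\varepsilon\rho(x)+O(\varepsilon^2)$. The integrand is
$O(|s|^{-\alpha})$, so the two symmetric truncations differ by
$O(\varepsilon^{2-\alpha})$ and give the same principal value. The velocity equation is
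therefore equivalent to $\partial_tv=\LL_\eta v$. By Lemma \ref{lem:basic}(3), this says
that $\partial_t(v-\NN_\eta)=0$, which is \eqref{eq:X}. Each step is reversible.

Differentiating \eqref{eq:X} in $m$ gives \eqref{eq:eta}. Conversely, if $\eta$ solves
\eqref{eq:eta}, then $X=X_0+\int_0^t(\omega+\NN_\eta)\dd t'$ satisfies
$\partial_mX=\eta$ and solves \eqref{eq:X}.

Finally, the same substitution gives, at $x=X(m)$,
\[
\LL_\eta\eta(m)=-\frac1{\rho(x)}\,\pv\int_\RR\phi_\rho(x,y)\big(\rho(y)-\rho(x)\big)\dd y.
\]
Since $q=v_0'-\LL_{\eta^0}\eta^0$ and $v_0'=(u_0'/\rho_0)\circ X_0$, the formula for $q$
follows.
\end{proof}

Suppose that $B^{-1}\le\eta\le B$. Then \eqref{eq:lambda} gives
\begin{equation}\label{eq:ell}
\lambda B^{\tau-1-\alpha}1_{\{|s|\le3r/B\}}\le a(m,s)\le\|h\|_{L^\infty}B^{1+\alpha-\tau}.
\end{equation}
The next estimate shows that any H\"older bound on $\eta$ lets the dissipation absorb all
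commutators.

\begin{proposition}\label{prop:tame}
Let $k\ge1$ be an integer, $0<\gamma<1$ and $B\ge1$. If $X$ is admissible,
$\eta\ge B^{-1}$ and $\|\eta\|_{C^\gamma}\le B$, then
\begin{equation}\label{eq:tame}
\int_\TT\partial^k\eta\;\partial^k(\LL_\eta\eta)\dd m
\le-c\|\eta\|_{H^{k+\alpha/2}}^2+C,
\end{equation}
where $c,C>0$ depend only on $k,\gamma,B$.
\end{proposition}

\begin{proof}
Put $S=k+\frac\alpha2$. Apply \eqref{eq:form} with $f=\eta$ and
$g=(-1)^k\partial^{2k}\eta$, and integrate by parts in $m$ for each fixed $s$. The
left-hand side of \eqref{eq:tame} becomes
\[
-\frac12\sum_{j=0}^k\binom kjI_j,\qquad
I_j=\int_{-1}^1\int_\TT\partial_m^ja\;
\frac{D_s\partial^{k-j}\eta\;D_s\partial^k\eta}{|s|^{1+\alpha}}\dd m\dd s.
\]
By \eqref{eq:ell} and \eqref{eq:fd2}, we have $I_0\ge c\|\eta\|_{H^S}^2-C$. For $j\ge1$,
the Cauchy--Schwarz inequality and \eqref{eq:fd2} give
\[
|I_j|\le C\|\eta\|_{H^S}R_j,\qquad
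R_j^2=\int_{-1}^1\big\|\partial_m^ja(\cdot,s)\,D_s\partial^{k-j}\eta\big\|_2^2\,
\frac{\mathrm ds}{|s|^{1+\alpha}}.
\]
By the chain rule, $|\partial_m^ja|$ is bounded by a finite sum of terms
\[
C\prod_{i=1}^l|\partial^{\sigma_i}\eta_s|,\qquad
\sigma_i\in\{1,2,\dots\},\quad\sigma_1+\dots+\sigma_l=j.
\]
For one such term, set $\sigma_0=k-j+\frac\alpha2$ and $p_i=2S/\sigma_i$ for
$0\le i\le l$. Then
\[
\sum_{i=0}^l\sigma_i=S,\qquad\sum_{i=0}^l\frac1{p_i}=\frac12,\qquad
0<\sigma_i\le S-\frac\alpha2.
\]
Since $\eta_s$ is an average of translates of $\eta$, we have
$\|\partial^{\sigma_i}\eta_s\|_{p_i}\le\|\partial^{\sigma_i}\eta\|_{p_i}$ for $i\ge1$.
By H\"older's inequality, \eqref{eq:fd1} and Lemma \ref{lem:int}, the contribution of this
term to $R_j$ is at most
\begin{align*}
C\prod_{i=1}^l\|\partial^{\sigma_i}\eta\|_{p_i}
\Big(\int_{-1}^1\frac{\|D_s\partial^{k-j}\eta\|_{p_0}^2}{|s|^{1+\alpha}}\dd s\Big)^{1/2}
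&\le C\prod_{i=0}^l\|\eta\|_{B^{\sigma_i}_{p_i,1}}\\
&\le C\prod_{i=0}^l\|\eta\|_{H^{S'}}^{\sigma_i/S}=C\|\eta\|_{H^{S'}}.
\end{align*}
As $S'<S$ and $\|\eta\|_2\le B$, interpolation gives
$R_j\le\varepsilon\|\eta\|_{H^S}+C_\varepsilon$ for every $\varepsilon>0$. Taking
$\varepsilon$ small and using Young's inequality, we obtain \eqref{eq:tame}.
\end{proof}

\section{A priori estimates}\label{sec:apr}

In this section $X$ is a smooth solution of \eqref{eq:X} on $[0,T)$, with
$0<T\le\infty$. We put $Q=\max q$. It is nonnegative because $q$ has mean zero.

\subsection{The lower bound of the density}

\begin{proposition}\label{prop:lower}
Set
\begin{equation}\label{eq:kappa}
\kappa=\min\Big\{\frac{\lambda r}{2Q+4\lambda r},\ 2r\min\rho_0\Big\},\qquad
\delta_*=\kappa^{\lceil1/r\rceil}.
\end{equation}
Then on $[0,T)\times\TT$,
\begin{equation}\label{eq:lower}
\rho\ge\rho_*:=\min\Big\{\min\rho_0,\ \frac{\lambda\delta_*}{Q+2\lambda r}\Big\}.
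\end{equation}
\end{proposition}

\begin{proof}
For $0<\delta\le1$, let
\[
Z_\delta(t)=\max_m\big(X(t,m+\delta)-X(t,m)\big).
\]
This is the largest length of an interval of mass $\delta$. Note that $Z_1\equiv1$.

\textit{Step 1: passing to a smaller mass.}
Let $0<\delta'\le1$ and $\delta=\kappa\delta'$. We claim that
\begin{equation}\label{eq:step}
\sup_{[0,T)}Z_{\delta'}\le\ell\qquad\Longrightarrow\qquad
\sup_{[0,T)}Z_\delta\le\max\{\ell-r,\,2r\}.
\end{equation}
Let $z=D_\delta X$. Fix a time at which $Z_\delta\ge\max\{\ell-r,2r\}$, and let $m$ be a
maximum point of $z$. For $s>0$ define the positive numbers
\begin{align*}
x_+(s)&=X(m+\delta+s)-X(m+\delta),&y_+(s)&=X(m+s)-X(m),\\
x_-(s)&=X(m)-X(m-s),&y_-(s)&=X(m+\delta)-X(m+\delta-s).
\end{align*}
By \eqref{eq:N},
\begin{equation}\label{eq:Ndiff}
\NN_\eta(m+\delta)-\NN_\eta(m)
=-\int_0^1\Big(\int_{x_+(s)}^{y_+(s)}\psi+\int_{x_-(s)}^{y_-(s)}\psi\Big)
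\frac{\mathrm ds}{s^\tau}.
\end{equation}
Since $y_\pm(s)-x_\pm(s)=z(m)-z(m\pm s)\ge0$, both inner integrals are nonnegative.

Now let $\delta\le s\le\delta'-\delta$. This range is not empty, as $\kappa\le\frac14$.
By the monotonicity of $X$,
\[
y_+(s)\ge z(m)\ge2r,\qquad
x_+(s)\le X(m+\delta')-X(m)-z(m)\le\ell-z(m)\le r.
\]
For these $s$, the first inner integral in \eqref{eq:Ndiff} is thus at least
$\int_r^{2r}\psi\ge\lambda r$. Using $s^{-\tau}\ge1$, \eqref{eq:X} and \eqref{eq:kappa},
we find
\[
\partial_tz(m)\le Q\delta-\lambda r(\delta'-2\delta)
=\delta'\big(\kappa(Q+2\lambda r)-\lambda r\big)<0.
\]
Initially, $Z_\delta(0)\le\delta/\min\rho_0\le2r$. Lemma \ref{lem:max} now proves
\eqref{eq:step}.

\textit{Step 2: iteration.}
Starting from $Z_1\equiv1$ and applying \eqref{eq:step} repeatedly, we get
$Z_{\kappa^j}\le\max\{1-jr,2r\}$ for every $j\ge0$. Hence
\begin{equation}\label{eq:window}
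Z_{\delta_*}(t)\le2r\qquad\text{for all }t\in[0,T).
\end{equation}

\textit{Step 3: the pointwise bound.}
Let $m$ be a maximum point of $\eta(t)$, so that $D_s\eta(m)\le0$ for all $s$. By
\eqref{eq:window} and \eqref{eq:lambda}, we have $\psi(D_sX)s^{-\tau}\ge\lambda$ for
$0<s\le\delta_*$. Thus \eqref{eq:eta} gives
\[
\partial_t\eta(m)\le Q+\lambda\int_0^{\delta_*}\big(\eta(m+s)-\eta(m)\big)\dd s
\le Q+2\lambda r-\lambda\delta_*\eta(m).
\]
By Lemma \ref{lem:max}, $\eta\le1/\rho_*$. This is \eqref{eq:lower}.
\end{proof}

\subsection{The upper bound of the density}
This step is the Lagrangian form of the usual maximum principle for $\rho$; compare
\cite{DKRT,ST}.

\begin{proposition}\label{prop:upper}
If $\min q>-2^{1+\tau}\Psi(0+)$, then $\inf_{[0,T)\times\TT}\eta>0$.
\end{proposition}

\begin{proof}
Choose $\varepsilon\in(0,r)$ such that $\beta:=\min q+2^{1+\tau}\Psi(\varepsilon)>0$, and
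let $M=\max_{[\varepsilon,1/2]}\psi>0$. Let $m$ be a minimum point of $\eta(t)$. Define
$s_\pm>0$ by $X(m\pm s_\pm)=X(m)\pm\frac12$. Then $s_++s_-=1$, and by convexity
$s_+^{-\tau}+s_-^{-\tau}\ge2^{1+\tau}$. Put
\[
J_\pm=\{s:\ 0<\pm s<s_\pm,\ |D_sX(m)|>\varepsilon\}.
\]
The substitution $z=|D_sX(m)|$ shows that
\[
\int_{J_\pm}\psi(|D_sX(m)|)\big(\eta(m+s)-\eta(m)\big)\dd s
\ge\Psi(\varepsilon)-M\eta(m).
\]
The integrand defining $\LL_\eta\eta(m)$ is nonnegative, and $|s|^{-\tau}\ge s_\pm^{-\tau}$
on $J_\pm$. Hence
\[
\LL_\eta\eta(m)\ge2^{1+\tau}\max\{\Psi(\varepsilon)-M\eta(m),\,0\},
\]
and so $\partial_t\eta(m)\ge\beta-2^{1+\tau}M\eta(m)$. Applying Lemma \ref{lem:max} to
$-\eta$, we obtain $\eta\ge\min\{\min\eta^0,\,2^{-1-\tau}\beta/M\}$.
\end{proof}

\subsection{Estimates of the higher derivatives}

\begin{proposition}\label{prop:high}
If $\inf_{[0,T)\times\TT}\eta>0$, then $\sup_{t<T}\|\eta(t)\|_{H^k}<\infty$ for every
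$k$. This includes the case $T=\infty$.
\end{proposition}

\begin{proof}
By the assumption and Proposition \ref{prop:lower}, there is $B$ such that
$B^{-1}\le\eta\le B$ on $[0,T)\times\TT$. The kernel
\[
K(t,m,m')=\frac{\psi(|X(t,m')-X(t,m)|)}{|m'-m|^\tau}
\]
is symmetric. By \eqref{eq:ell} it satisfies the hypothesis of Lemma \ref{lem:DG}, with
constants independent of time. Let $t_0=\min\{1,T/2\}$. Applied to \eqref{eq:eta}, that
lemma bounds $\|\eta(t)\|_{C^\gamma}$ uniformly for $t_0\le t<T$, with some
$\gamma\in(0,1)$. The solution is smooth on $[0,t_0]$, so
$\sup_{t<T}\|\eta(t)\|_{C^\gamma}<\infty$.

For $k\ge1$, Proposition \ref{prop:tame} now gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\partial^k\eta\|_2^2
\le-c\|\partial^k\eta\|_2^2+C+\|\partial^kq\|_2\|\partial^k\eta\|_2
\le-\frac c2\|\partial^k\eta\|_2^2+C',
\]
with constants independent of $t$. The claim follows by integration.
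\end{proof}

\section{Proof of Theorem \ref{thm:reg}}\label{sec:reg}

\subsection{The existence and uniqueness part}
Local well-posedness is known \cite{RS}. We include a short proof, because we need the
dependence of the lifespan on the Lagrangian data.

\textit{Step 1: local existence.}
Let $P_N$ be the projection onto the Fourier modes $|\xi|\le N$. For large $N$ we have
$P_N\eta^0\ge\frac34\min\eta^0$. Consider
\[
\partial_t\eta^N=P_N\big(q+\LL_{\eta^N}\eta^N\big),\qquad\eta^N(0)=P_N\eta^0.
\]
The right-hand side has mean zero. By Lemma \ref{lem:basic}, this is a smooth ordinary
differential equation on the set of positive trigonometric polynomials of degree at most
$N$ and mean one.

Use the norm $\|f\|_{H^4}^2=\|f\|_2^2+\|\partial^4f\|_2^2$. Let $[0,T_N)$ be the largest
interval on which
\[
\min\eta^N>\tfrac12\min\eta^0\qquad\text{and}\qquad
\|\eta^N\|_{H^4}<\|\eta^0\|_{H^4}+1.
\]
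The projection $P_N$ is self-adjoint and commutes with derivatives. Hence \eqref{eq:form}
and Proposition \ref{prop:tame} with $\gamma=\frac12$ give
$\frac{\mathrm d}{\mathrm dt}\|\eta^N\|_{H^4}^2\le C$ on $[0,T_N)$. Since
$H^4\subset C^3$, Lemma \ref{lem:basic}(1) also gives
\[
\|\partial_t\eta^N\|_\infty\le C\|q+\LL_{\eta^N}\eta^N\|_{H^1}\le C.
\]
It follows that $T_N>T_0$, where $T_0>0$ depends only on upper bounds for
$\|\eta^0\|_{H^4}$, $1/\min\eta^0$ and $\|q\|_{H^4}$.

On $[0,T_0]$, Proposition \ref{prop:tame} bounds $\eta^N$ in every $H^k$, uniformly in
$N$. The equation then does the same for $\partial_t\eta^N$. By the Arzel\`a--Ascoli
theorem, a subsequence converges in $C([0,T_0];H^k)$ for every $k$. The limit is a
positive solution of \eqref{eq:eta} with mean one. Differentiating the equation
repeatedly shows that it is smooth in time as well.

\textit{Step 2: uniqueness.}
Let $X$ and $\widetilde X$ be two solutions of \eqref{eq:X}. Their difference
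$Y=X-\widetilde X$ is periodic, and the maps $\widetilde X+\theta Y$, $0\le\theta\le1$,
are admissible. By Lemma \ref{lem:basic}(2) and (3),
\begin{equation}\label{eq:mono}
\int_\TT Y\big(\NN_\eta-\NN_{\widetilde\eta}\big)\dd m
=\int_0^1\int_\TT Y\,\LL_{\widetilde\eta+\theta Y'}Y\dd m\dd\theta\le0.
\end{equation}
Thus $\|Y(t)\|_2$ is nonincreasing, and $Y=0$. By Proposition \ref{prop:lag}, system
\eqref{eq:EA} has a unique maximal smooth solution.

\textit{Step 3: continuation.}
Suppose that $T^*<\infty$ and $\inf_{[0,T^*)\times\TT}\eta>0$. By Proposition
\ref{prop:high}, $\|\eta(t)\|_{H^4}$ is bounded. We can then repeat Step 1, with the same
$q$, from any time $t<T^*$, and the lifespan does not depend on $t$. This extends the
solution beyond $T^*$, a contradiction. Therefore
\begin{equation}\label{eq:cont}
T^*<\infty\qquad\Longrightarrow\qquad\liminf_{t\to T^*}\,\min_\TT\eta(t)=0.
\end{equation}
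Recall that $q=(e_0/\rho_0)\circ X_0$, and that $\Psi(0+)=\infty$ when $\tau\le\alpha$.
Statement (1) now follows from Proposition \ref{prop:upper} and \eqref{eq:cont}.

\subsection{The blow-up part}
Let $\alpha<\tau\le1+\alpha$. Set
\[
\Phi(z)=\int_0^z\psi=\Psi(0+)-\Psi(z),\qquad\text{so that}\qquad
0\le\Phi(z)\le\frac{\|h\|_{L^\infty}}{\tau-\alpha}z^{\tau-\alpha}.
\]
Let $X$ be admissible and $\chi\in C^1(\TT)$. Since $-D_{-s}X(m)=D_sX(m-s)$, formula
\eqref{eq:N} gives
\[
\int_\TT\chi\,\NN_\eta\dd m=-\int_0^1\int_\TT D_s\chi\;\Phi(D_sX)\dd m\,
\frac{\mathrm ds}{s^\tau}.
\]
We have $\int_\TT D_sX\dd m=s$ and $0<\tau-\alpha\le1$. By Jensen's inequality,
$\int_\TT(D_sX)^{\tau-\alpha}\dd m\le s^{\tau-\alpha}$. Hence, for every admissible $X$,
\begin{equation}\label{eq:impulse}
\Big|\int_\TT\chi\,\NN_\eta\dd m\Big|
\le\frac{\|h\|_{L^\infty}}{\tau-\alpha}\|\chi'\|_\infty\int_0^1s^{1-\alpha}\dd s
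=C_*\|\chi'\|_\infty.
\end{equation}

Now take $\chi=v_0-\bar u$. Then
\[
\int_\TT\chi\dd m=0,\qquad\int_\TT\chi v_0\dd m=\|\chi\|_2^2=V,\qquad
\|\chi'\|_\infty=\|u_0'/\rho_0\|_\infty.
\]
Equation \eqref{eq:X} reads $\partial_tX=v_0+\NN_\eta-\NN_{\eta^0}$. By
\eqref{eq:impulse},
\[
\int_\TT\chi\,\big(X(t)-X_0\big)\dd m\ge tV_*\qquad\text{for }t<T^*.
\]
On the other hand, the increments of $X(t)$ and of $X_0$ over any subinterval of $[0,1]$
lie in $[0,1]$. So the periodic function $X(t)-X_0$ has oscillation at most $1$. As $\chi$
has mean zero, the last integral is at most $\frac12\|\chi\|_1\le\frac12\sqrt V$. This
proves statement (2).

Finally, let $T^*<\infty$. At a minimum point of $\eta$ we have
$\partial_t\eta\ge-\|q\|_\infty$. By Lemma \ref{lem:max},
\[
\min\eta(t)\le\min\eta(t')+\|q\|_\infty(t'-t)\qquad\text{for }t<t'<T^*.
\]
Let $t'\to T^*$ along a sequence given by \eqref{eq:cont}. We obtain
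$\min\eta(t)\le\|q\|_\infty(T^*-t)$, which is \eqref{eq:rate}. \qed

\section{Proofs of Theorem \ref{thm:flock} and Proposition \ref{prop:uni}}
\label{sec:flock}

\subsection{The alignment part}
It is well known that a lower bound of the density yields a spectral gap; see for example
\cite{ST}. We give a version that needs no upper bound of the density.

\begin{lemma}\label{lem:gap}
Let $(\rho,u)$ be a smooth solution with unit mass of \eqref{eq:EA} or of \eqref{eq:uni}
on $[0,T)$, and assume that $\rho\ge\rho_*>0$. Then
\[
\|u(t)-\bar u\|_\infty\le Ce^{-ct}\|u_0-\bar u\|_\infty,
\]
where $c,C>0$ depend only on $\rho_*$, the dimension and the kernel.
\end{lemma}

\begin{proof}
Let $k(x,y)$ denote $\phi_\rho(x,y)$ or $\phi(y-x)$. In both cases $k$ is symmetric and
nonnegative, and $k(x,x+y)\ge\lambda>0$ for $y$ in a ball $B_r$ with $r\le\frac18$. In the
topological case this follows from \eqref{eq:lambda}, because $d_\rho(x,x+y)\le1$ there.

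Put $w=u-\bar u$ and $\mathcal V=\int_{\TT^n}\rho w^2\dd x$. By the symmetry of $k$, we
have $\int_{\TT^n}\rho w\dd x=0$ and
\[
\mathcal V'=-\int_{\TT^n}\int_{\RR^n}k(x,y)|w(y)-w(x)|^2\rho(x)\rho(y)\dd y\dd x
\le-\lambda\rho_*\mathcal D,
\]
where
\[
\mathcal D=\int_{\TT^n}\int_{B_r}\rho(x)|w(x+y)-w(x)|^2\dd y\dd x.
\]
Let $b=\int_{\TT^n}w\dd x$. The integrals $\int_{B_r}|e^{2\pi i\xi\cdot y}-1|^2\dd y$ have
a positive lower bound over $\xi\in\ZZ^n\setminus\{0\}$. So Plancherel's identity gives
$\|w-b\|_2^2\le C\mathcal D/\rho_*$. Next, average the inequality
\[
|w(x)-b|^2\le2|w(x)-w(x+y)|^2+2|w(x+y)-b|^2
\]
over $y\in B_r$, and integrate it against $\rho(x)\dd x$. This yields
\[
\mathcal V\le\int_{\TT^n}\rho|w-b|^2\dd x
\le\frac2{|B_r|}\big(\mathcal D+\|w-b\|_2^2\big)\le C\mathcal D.
\]
Hence $\mathcal V(t)\le e^{-2c_1t}\mathcal V(0)$ for some $c_1>0$.

Let $W=\max w\ge0$, attained at $x$. By Lemma \ref{lem:max}, for almost every $t$,
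\[
W'\le\lambda\rho_*\int_{B_r}\big(w(x+y)-W\big)\dd y
\le\lambda\rho_*\Big(\sqrt{\mathcal V/\rho_*}-|B_r|W\Big).
\]
So $W$ decays exponentially. The same argument applies to $-w$.
\end{proof}

Proposition \ref{prop:lower} and Lemma \ref{lem:gap} prove \eqref{eq:align}.

\subsection{The flocking part}
Assume that $\rho$ is bounded, that is, $\inf\eta>0$. Then $T^*=\infty$ by
\eqref{eq:cont}. By Proposition \ref{prop:high} and Lemma \ref{lem:basic}(1), the
Lagrangian velocity $v=\omega+\NN_\eta$ is bounded in every $C^k$, uniformly in time.
Interpolation with \eqref{eq:align} gives
\[
\|v(t)-\bar u\|_{C^k}
\le C\|v(t)-\bar u\|_\infty^{1/2}\|v(t)-\bar u\|_{C^{2k}}^{1/2}\le C_ke^{-ct/2}.
\]
Hence $Y(t)=X(t)-\bar ut$ converges to a map $X_\infty$, and
$\|Y(t)-X_\infty\|_{C^k}\le C_ke^{-ct/2}$ for all $k$.

Since $\partial_mY=\eta$ has a positive lower bound, $X_\infty$ is admissible, and
$Y(t)^{-1}-X_\infty^{-1}$ tends to zero in every $C^k$ at the same rate. Now
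\[
\rho(t,\cdot+\bar ut)=\big(Y(t)^{-1}\big)',\qquad
u(t,\cdot+\bar ut)=v(t)\circ Y(t)^{-1}.
\]
Therefore \eqref{eq:flock} holds with $\rho_\infty=(X_\infty^{-1})'$. This completes the
proof of Theorem \ref{thm:flock}. \qed

\begin{remark}
The limiting flock is determined by a static problem. Letting $t\to\infty$ in
\eqref{eq:X} and using $\int_\TT v\dd m=\bar u$, we get
\[
\NN_{X_\infty'}=\bar u-\omega,\qquad\int_0^1X_\infty\dd m=\int_0^1X_0\dd m.
\]
Only one admissible map satisfies these two conditions. Indeed, by \eqref{eq:form} and
\eqref{eq:ell}, equality holds in \eqref{eq:mono} only if the two maps differ by a
constant.
\end{remark}

\subsection{Unidirectional flows}

\begin{proof}[Proof of Proposition \ref{prop:uni}]
By Lemma \ref{lem:gap}, it suffices to bound $\rho$ from below. Choose $\lambda>0$ and
$r\in(0,\frac18]$ with $\phi\ge\lambda$ on $B_{3r}$. Let
\[
Lf(x)=\pv\int_{\RR^n}\phi(y)\big(f(x+y)-f(x)\big)\dd y,\qquad e=\partial_1u+L\rho.
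\]
The alignment term equals $L(\rho u)-uL\rho$, and so $\partial_te+\partial_1(ue)=0$, as
observed in \cite{LS1,LS2}. Thus $e/\rho$ is transported, and $e\le Q\rho$ with
$Q=\max(e_0/\rho_0)\ge0$.

By a \emph{segment} we mean a segment in $\RR^n$ parallel to $\mathbf e_1$. Its mass is
the integral of $\rho$ along it. The flow maps segments onto segments and preserves their
mass. For $\xi\in\TT^n$, consider the initial segment of mass $\delta$ that starts at
$\xi$, and let $z_\delta(t,\xi)$ be its length at time $t$. Set
$Z_\delta=\max_\xi z_\delta$. At time $t$, every segment of length at least $Z_\delta(t)$
then has mass at least $\delta$. A segment of length one keeps its length by periodicity,
so $Z_{\delta_0}\le1$ for $\delta_0=\min\rho_0$.

Write $y=(y_1,y')$, and put
\[
E=\{r<y_1<2r,\ |y'|<r\},\qquad
\kappa=\min\Big\{\frac{\lambda|E|}{2Q+4\lambda|E|},\ 4r\Big\}.
\]
Let $\delta'\le\delta_0$ and $\delta=\kappa\delta'$, and assume $Z_{\delta'}\le\ell$ on
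$[0,T)$. Consider a time at which $Z:=Z_\delta\ge\max\{\ell-r,4r\}$. Let
$[x,x+Z\mathbf e_1]$ be a segment of mass $\delta$. The function
\[
F(\zeta)=\int_0^Z\rho(t,\zeta+\sigma\mathbf e_1)\dd\sigma
\]
satisfies $F\ge\delta=F(x)$.

For $y\in E$ put $\widetilde y=(-y_1,y')$. The segments of length $Z$ starting at $x+y$
and at $x+\widetilde y$ lie on the same line. They overlap, since $2y_1<Z$, and their
union has length $Z+2y_1\ge\ell$. Hence $F(x+y)+F(x+\widetilde y)\ge\delta'$. Since $E$
and its reflection lie in $B_{3r}$, the length of the chosen segment changes at the rate
\[
\int_0^Z\partial_1u(x+\sigma\mathbf e_1)\dd\sigma
\le Q\delta-LF(x)\le Q\delta-\lambda|E|(\delta'-2\delta)<0.
\]
Also $Z_\delta(0)\le\delta/\delta_0\le4r$. Lemma \ref{lem:max} gives
$Z_\delta\le\max\{\ell-r,4r\}$ on $[0,T)$. By iteration, $Z_{\delta_*}\le4r$ with
$\delta_*=\kappa^{\lceil1/r\rceil}\delta_0$.

The ball $B_{3r}$ contains the cylinder $\{|y_1|<2r,\ |y'|<r\}$. Therefore
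$\int_{B_{3r}}\rho(t,x+y)\dd y\ge\delta_*|E|/r$ for all $t$ and $x$. At a minimum point of
$\rho$ we get
\[
\partial_t\rho=\rho\,(L\rho-e)
\ge\rho\Big(\frac{\lambda\delta_*|E|}r-\big(\lambda|B_{3r}|+Q\big)\rho\Big).
\]
Applying Lemma \ref{lem:max} to $-\rho$, we obtain a positive lower bound for $\rho$ that
does not depend on $T$.
\end{proof}

\end{document}
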